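\documentclass[preprint,aps,prc,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand\ba{\begin{eqnarray}}
\newcommand\ea{\end{eqnarray}}
\newcommand\nn{\nonumber}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Charge asymmetry in electron (positron)-proton elastic scattering:\\ the nonanalytic terms to all orders in the momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference between the elastic $e^-p$ and $e^+p$ cross sections depends, through two-photon exchange, on all excited states of the proton. Their contribution has been known without a model through order $Q^2$. For negligible electron mass, we calculate every term of the asymmetry that is nonanalytic at $Q^2=0$, using unitarity and the usual analyticity assumptions of dispersion theory. Inelastic states give a single logarithm, whose coefficient is a one-dimensional integral over real Compton amplitudes with elementary kernels. They give no odd power of $Q$ and no double logarithm, and these two series are summed in closed form. At small angles the asymmetry is thereby fixed through order $Q^4\ln Q^2$. At low beam energy $E$ its inelastic part is obtained at all angles through order $E^5\ln E$. At $180^\circ$ the leading term of this part is proportional to the polarizability correction to the hydrogen hyperfine splitting.
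\end{abstract}

\maketitle

\section{Introduction}

Proton form factors (FFs) are extracted from electron scattering in the one-photon approximation. The two-photon exchange (TPE) correction changes sign with the lepton charge. It is therefore measured \cite{exp} by the asymmetry
\be
A^{odd}=\frac{d\sigma^{e^-p}-d\sigma^{e^+p}}{2\,d\sigma_B},
\ee
where $d\sigma_B$ is the Born cross section. The part of TPE with an intermediate proton can be calculated from the measured FFs \cite{BMT,BK}. The difficulty lies in the inelastic intermediate states.

Kuraev, Bytev, Bakmaev and Tomasi-Gustafsson \cite{KBBT} obtained a closed expression for $A^{odd}$ by assuming that these states cancel the strong-interaction part of the FFs. Later dispersive calculations include selected channels, such as $\pi N$ or resonances \cite{TPV,BM}. Recent low-energy studies keep only the elastic state \cite{Goswami}, or interpolate the $\pi N$ result to $Q^2=0$ \cite{Ronchi}.

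The sum over all states is known for the first terms of the expansion in the momentum transfer $Q$. The term linear in $Q$ is due to McKinley and Feshbach \cite{MF}. Brown \cite{Brown} found the terms $Q^2\ln^2Q^2$ and $Q^2\ln Q^2$, the second through a photoabsorption sum rule (see also Ref.~\cite{Gor}). Tomalak and Vanderhaeghen \cite{TV} obtained the term $Q^2$ from the inclusive structure functions. They make no claim beyond this order, because further doubly virtual Compton amplitudes then enter.

The aim of this paper is to go beyond that order. We obtain the whole nonanalytic part of $A^{odd}$, to all orders in $Q$, in terms of FFs and real Compton scattering. The nonanalytic part comes from the two-photon cut in the $t$ channel. This idea is old: it underlies the theory of long-range forces \cite{FS}, and Pe\~narrocha and Bernab\'eu \cite{PB} used it to express the first nonanalytic terms for a massive lepton through the static polarizabilities. The new step is that, for a massless lepton, the cut can be evaluated exactly, including the proton spin, the recoil and the full excitation spectrum.

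In Section II we write the lepton and Compton amplitudes in a common form and state the assumptions. In Section III we calculate the cut. Section IV gives the asymmetry and its small-angle and low-energy forms. The range of validity is discussed in the Conclusions, and auxiliary calculations are collected in the Appendix.

\section{Common form of the lepton and Compton amplitudes}

We consider $e(k)+p(p)\to e(k')+p(p')$ at relative order $\alpha=e^2/4\pi$. The electron mass $m$ is neglected, so that ``small $Q$'' always means $Q\gg m$. Let $E$ and $E'$ be the Lab energies of the electron, $M$ the proton mass and $\mu=1+\kappa$ its magnetic moment. We define
\begin{gather}
t=-Q^2=(k-k')^2,\quad \tau=\frac{Q^2}{4M^2},\quad P=\frac{p+p'}{2},\quad
\nu=E-M\tau=E'+M\tau,\nn\\
\nu_0=M\sqrt{\tau(1+\tau)},\quad
\varepsilon=\frac{\nu^2-\nu_0^2}{\nu^2+\nu_0^2},\quad
\rho=\frac{E}{E'},\quad
x=\frac{\sqrt{1+\tau}+\sqrt\tau}{\sqrt{1+\tau}-\sqrt\tau}.
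\end{gather}
Expansions in $Q$ are made at fixed $\nu$.

Let $j^\mu=\bar u_h(k')\gamma^\mu u_h(k)$, where $h=\pm1$ is the sign of the helicity. For any three functions $f=(f_E,f_M,f_A)$ we put
\be
{\cal T}_h[f]=j_\mu\,\bar U(p')\left[f_M\gamma^\mu-\frac{f_M-f_E}{1+\tau}\frac{P^\mu}{M}+hf_A\gamma^\mu\gamma_5\right]U(p).
\ee
The general $e^-p$ amplitude is $e^2{\cal T}_h[G/Q^2+g]$ \cite{Afan}. Here $G=(G_E,G_M,0)$ contains the Sachs FFs and $g(\nu,t)$ describes TPE. By crossing, $g_E$ and $g_M$ are odd in $\nu$ and $g_A$ is even.

In the $t$-channel center-of-mass frame the cosine of the scattering angle is $z=\nu/\nu_0$, and $j$ is proportional to a circular polarization vector. For a $p\bar p$ pair of helicity $n=0,\pm1$ one has ${\cal T}_+[f]=N_n(t)\sqrt{w_n}\,f_n$, where $N_n$ does not depend on $f$ and
\be
f_0=f_E,\qquad f_\pm=f_M\pm\frac{\nu_0}{M\tau}f_A,\qquad
w_n=(\nu-\nu_0)^{1-n}(\nu+\nu_0)^{1+n}.
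\ee
The spin sum of $|{\cal T}_h[f]|^2$ is proportional to $w_0|f_0|^2+\frac{\tau}{2}(w_+|f_+|^2+w_-|f_-|^2)$. The TPE part of the asymmetry is therefore
\be
A_{2\gamma}=\frac{2Q^2}{D}\re\left[G_Ew_0g_0+\frac{\tau}{2}G_M(w_+g_++w_-g_-)\right],
\label{eq:A}
\ee
with $D=(\nu^2+\nu_0^2)\sigma_{red}$ and $\sigma_{red}=\varepsilon G_E^2+\tau G_M^2$.

We split the doubly virtual Compton tensor into two gauge-invariant parts. The elastic part consists of the two proton-exchange graphs with Dirac and Pauli FFs at the vertices. The inelastic part is the remainder, which has no proton pole. Accordingly $g=g^{el}+g^{in}$ and
\be
A^{odd}=A_{soft}+A_{el}+A_{in}.
\label{eq:split}
\ee
The soft-photon interference is \cite{MT}
\be
A_{soft}=\frac{2\alpha}{\pi}\left[\ln\rho\,\ln\frac{(2\rho\Delta E)^2}{x\lambda^2}
+{\rm Li}_2\Big(1-\frac{\rho}{x}\Big)-{\rm Li}_2\Big(1-\frac{1}{\rho x}\Big)\right],
\label{eq:soft}
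\ee
where $\lambda$ is the photon mass and $\Delta E$ the allowed energy loss. The change $Q\to-Q$ sends $x\to1/x$. It leaves Eq.~(\ref{eq:soft}) unchanged, because ${\rm Li}_2(1-u)+{\rm Li}_2(1-1/u)=-\frac12\ln^2u$. Thus $A_{soft}$ is a power series in $Q^2$.

Now let $k$ and $k'$ be the momenta of real photons of equal helicity $h$. The three helicity-conserving Compton amplitudes can be written with the same structure:
\be
T_\gamma=\pi\,\frac{j\cdot P}{M}\,{\cal T}_h[f],\qquad j\cdot P=2M\sqrt{\nu^2-\nu_0^2}.
\label{eq:Tg}
\ee
From now on $f$ denotes these Compton amplitudes. The $f_n$ are $t$-channel helicity amplitudes divided by their half-angle factors, so they have no kinematical singularities in $\nu$. In terms of the standard amplitudes $A_i$ of Ref.~\cite{Lvov},
$$
f_E=-\frac{(1+\tau)A_3+A_6}{2\pi},\qquad f_M=-\frac{(1+\tau)A_4+A_6}{2\pi},\qquad f_A=\frac{\nu A_4}{2\pi M}.
$$
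They obey unsubtracted dispersion relations \cite{Lvov},
\be
f_i^{in}(\nu,t)=\frac1\pi\int\limits_{E_\pi-M\tau}^\infty d\omega\,\im f_i(\omega,t)
\left[\frac{1}{\omega-\nu}\pm\frac{1}{\omega+\nu}\right].
\label{eq:DR}
\ee
Here $E_\pi=m_\pi+m_\pi^2/2M$, and the lower sign applies to $i=A$. The elastic part, derived in the Appendix, is
\begin{gather}
f_i^{el}=-\frac{2\alpha}{Q^2}\,b_i\left[\frac{1}{\omega_B-\nu}\pm\frac{1}{\omega_B+\nu}\right],\qquad \omega_B=-M\tau,\nn\\
b_E=1-\frac{\tau}{2}(\mu^2-1),\qquad b_M=\mu-\frac{\tau\kappa^2}{2},\qquad b_A=-\frac{\tau\kappa^2}{2}.
\label{eq:born}
\end{gather}
At $t=0$ the optical theorem gives $\im f_E=\sigma_T/4\pi\omega$ and $\im f_A=\sigma_{TT}/4\pi\omega$, where $\sigma_{T,TT}=(\sigma_{1/2}\pm\sigma_{3/2})/2$ are photoabsorption cross sections. At low energy,
\be
f_E^{in}=\alpha_E+\beta_M+a_\nu\nu^2+a_t\,t+\dots,\qquad
f_M^{in}=a_M+\dots,\qquad f_A^{in}=\gamma_0\nu+\dots
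\label{eq:pol}
\ee
Here $\alpha_E$, $\beta_M$ and $\gamma_0$ are the electric, magnetic and forward spin polarizabilities. The further polarizabilities $a_\nu$, $a_t$ and $a_M$ are also fixed by Eq.~(\ref{eq:DR}).

Besides unitarity, we use the usual assumptions of dispersion theory.
\begin{itemize}
\item[(a)] The FFs obey dispersion relations with threshold $4m_\pi^2$. Equation~(\ref{eq:DR}) holds in a disc around $t=0$, in which the absorptive parts are analytic in $t$.
\item[(b)] For $t$ in such a disc, $g^{in}$ is analytic in $\nu$ and $t$ except on the unitarity cuts $t\ge0$ and $\pm\nu+M\tau\ge E_\pi$, near which it grows at most like a power.
\item[(c)] The amplitude $g_E^{in}$ obeys an unsubtracted dispersion relation in $\nu$, as in Refs.~\cite{TPV,Gor}, with convergence uniform in $t$.
\end{itemize}
Assumption (c) is needed only for the leading nonlogarithmic term. No model of the intermediate states is used.

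\section{Calculation of the two-photon cut}

\subsection{Partial waves}

Near $t=0$ the only $t$-channel cut of the TPE graphs passes through the two photons, which are then real. A massless $e^+e^-$ pair annihilates only into photons of opposite helicities. Up to a phase the amplitude is $2e^2\cot(\vartheta/2)$, where $\vartheta$ is the angle between the lepton and the photon of positive helicity. Only the amplitudes (\ref{eq:Tg}) therefore enter, and only with angular momentum $J\ge2$.

We normalize partial waves by $T=\sum_J(2J+1)T^Jd^J$ and write ${\rm Disc}\,T=T(t+i0)-T(t-i0)$. Unitarity gives
\be
{\rm Disc}\,T^J_{ee\to p\bar p}=\frac{i}{8\pi}\,T^J_{ee\to\gamma\gamma}\,T^J_{\gamma\gamma\to p\bar p}.
\label{eq:unit}
\ee
The factor $1/2$ for identical photons has canceled against the two helicity assignments. As shown in the Appendix, up to a $J$-independent phase,
\be
T^J_{ee\to\gamma\gamma}=\frac{2e^2c_J}{\sqrt{(J-1)(J+2)}},\qquad c_J=1+\frac{2(-1)^J}{J(J+1)}.
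\label{eq:cJ}
\ee
The numbers $c_J/(J-1)$ are moments of the $e\to\gamma$ splitting functions, as expected from the general relation between unitarity cuts and anomalous dimensions \cite{CHW}.

Let $p_J^n(z)=P_{J-1}^{(1-n,1+n)}(z)$ be a Jacobi polynomial. Then $d^J_{1n}$ is proportional to $\sqrt{w_n}\,p_J^n$. By the angular momentum raising relation, $d^J_{2n}$ is obtained from it, up to a fixed sign, by the replacement
$$
p_J^n\to\frac{\sqrt{1-z^2}}{\sqrt{(J-1)(J+2)}}\,\frac{dp_J^n}{dz}.
$$
The factor $\sqrt{1-z^2}$ is supplied by $j\cdot P$ in Eq.~(\ref{eq:Tg}). Hence $f_n=dp_J^n/d\nu$ is a pure partial wave. Its coefficient is $2\pi\sqrt{(J-1)(J+2)}$ times that of ${\cal T}_+[g]$ with $g_n=p_J^n$. The square roots cancel in Eq.~(\ref{eq:unit}), and we find
\be
f_n=\sum_{J\ge2}a_J\frac{dp_J^n}{d\nu}\quad\Longrightarrow\quad
{\rm Disc}\,g_n=\frac i2L_n,\qquad L_n=\sum_{J\ge2}c_Ja_Jp_J^n.
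\label{eq:L}
\ee
The phases omitted above combine into one constant, independent of $J$, $n$ and the target. It is fixed in the Appendix by the optical theorem, which also confirms the normalization.

\subsection{Summation}

Write $L_n=X_n+Y_n$, according to the two terms of $c_J$. With primes denoting $d/d\nu$, the polynomials satisfy (see the Appendix)
\be
(w_np_J^n)''=J(J+1)\,p_J^{-n},\qquad p_J^n(-z)=(-1)^{J-1}p_J^{-n}(z).
\label{eq:jac}
\ee
It follows that
\be
X_n'(\nu)=f_n(\nu),\qquad (w_nY_n)'''(\nu)=2f_n(-\nu).
\label{eq:ode}
\ee
These equations determine $w_nL_n$ up to a quadratic polynomial. Regularity of $L_n$ at the two zeros of $w_n$, counted with multiplicity, leaves only a constant in $L_n$ free. The absence of a $J=1$ wave, $\int_{-1}^1dz\,w_nL_n=0$, fixes this constant.

By Eqs.~(\ref{eq:DR}) and (\ref{eq:born}) it suffices to take $f_n=1/(\omega-\nu)$. Equation~(\ref{eq:ode}) then gives
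$$
w_nL_n=-w_n\ln(\omega-\nu)+(\omega+\nu)^2\ln(\omega+\nu)+\mbox{a quadratic polynomial}.
$$
We introduce
\be
\ell_\pm=\ln\frac{\omega\pm\nu}{\sqrt{\omega^2-\nu_0^2}},\qquad
\ell_0=\frac12\ln\frac{\omega+\nu_0}{\omega-\nu_0}.
\ee
The three conditions give $L_n={\cal K}_n(\nu,\omega)$, where
\ba
{\cal K}_0&=&-\ell_-+\frac{(\omega+\nu)^2\ell_+-\left[2\omega\nu_0+\nu(\omega^2+\nu_0^2)/\nu_0\right]\ell_0}{\nu^2-\nu_0^2}-\frac32,\nn\\
{\cal K}_n&=&-(\ell_-+n\ell_0)+\frac{(\omega+\nu)^2}{(\nu+n\nu_0)^2}(\ell_++n\ell_0)-\frac{\omega-n\nu_0}{\nu+n\nu_0}-\frac32,\quad n=\pm1.
\label{eq:calK}
\ea
For the crossed pole $1/(\omega+\nu)$, the same equations give $L_n=-{\cal K}_{-n}(-\nu,\omega)$. These formulas hold first near the segment $-1\le z\le1$, where the series converge, and then for all $\nu$ by continuation.

We add the two poles and integrate over $\omega$. For the inelastic part, the combinations that enter Eq.~(\ref{eq:A}) are
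\ba
H_E&\equiv&w_0L_0=\frac1\pi\int d\omega\,K_E\im f_E(\omega,t),\nn\\
H_M&\equiv&\frac{w_+L_++w_-L_-}{2}=\frac1\pi\int d\omega\,\left[K_M\im f_M(\omega,t)+K_A\im f_A(\omega,t)\right].
\label{eq:H}
\ea
The limits are those of Eq.~(\ref{eq:DR}), and the kernels are
\ba
K_E&=&\left[\nu^2-\nu_0^2+(\nu+\omega)^2\right]\ell_+-\left[\nu^2-\nu_0^2+(\nu-\omega)^2\right]\ell_--\frac{2\nu(\omega^2+\nu_0^2)}{\nu_0}\ell_0,\nn\\
K_M&=&\left[\nu^2+\nu_0^2+(\nu+\omega)^2\right]\ell_+-\left[\nu^2+\nu_0^2+(\nu-\omega)^2\right]\ell_--4\nu\nu_0\ell_0-2\nu\omega,\nn\\
K_A&=&-2M(1+\tau)\,\nu\left[\ell_++\ell_--\frac{2\omega}{\nu_0}\ell_0+2\right].
\label{eq:K}
\ea

\subsection{Inelastic states}

The change $\nu_0\to-\nu_0$ exchanges $n$ and $-n$. The components $L_E$, $L_M$ and $L_A$ are therefore even in $\nu_0$. They have no pole at $\tau=0$, since $\nu_0^2/M\tau=M(1+\tau)$. For inelastic states $\omega$ stays away from zero, so these components are analytic at $t=0$. We define $R_i$ by
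\be
g_i^{in}=\frac{1}{4\pi}\left[L_i(\nu,t)\ln\frac{M^2}{Q^2}+R_i(\nu,t)\right],\qquad i=E,M,A.
\label{eq:gin}
\ee
By Eq.~(\ref{eq:L}), $R_i$ has no cut at $t=0$. By assumption (b), it has at most a pole there.

A pole would make at least one helicity amplitude grow like $1/Q$ or faster. This is excluded by power counting in the loop at $k=k'$, where two regions can be singular.
\begin{itemize}
\item For a soft photon momentum $l$, gauge invariance makes the inelastic tensor $O(l^2)$. The integral $\int d^4l\;l^2/(l^4\,k\cdot l)$ converges.
\item For $l$ collinear with the electron, the measure scales as $l_\perp^4$ and the three propagators as $l_\perp^{-6}$. Each lepton current is parallel to $l$ up to $O(l_\perp)$, so current conservation supplies a factor $l_\perp^2$. The divergence is only logarithmic.
\end{itemize}
Hence \emph{the functions $R_i$ are analytic at $t=0$}.

For $|\nu|<E_\pi$, and for complex $\nu$, $L_i$ and $R_i$ are thus convergent power series in $Q^2$. For real $\nu$ above threshold we take boundary values at $\nu+i0$. The expansion is then asymptotic and holds after averaging over $\nu$ with a smooth weight. The averaging is needed only where the absorptive parts are not smooth, as at channel thresholds.

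\subsection{Elastic state}

By assumption (a), a photon propagator multiplied by a FF is a massless propagator, with the static value of the FF, plus a superposition of propagators of mass at least $2m_\pi$. Graphs with a massive propagator have no cut at $t=0$. The discontinuity is therefore given by Eq.~(\ref{eq:K}) at $\omega=\omega_B$, multiplied by the residues $-2\alpha b_i/Q^2$.

Now $\omega_B^2-\nu_0^2=t/4$, and the kernels are singular at $t=0$. For $0<t<4M^2$,
$$
\ell_-=-\frac12\ln\frac{t}{4E^2}-i\pi,\qquad \ell_+=-\frac12\ln\frac{t}{4E'^2},\qquad
\frac{\ell_0}{\nu_0}=\frac{\pi}{2|\nu_0|}-\frac{1}{|\nu_0|}\arctan\frac{\omega_B}{|\nu_0|}.
$$
The last term is analytic at $t=0$ and continues to $-\ln x/2\nu_0$ for $t<0$.

We need a function of $Q=\sqrt{-t}$ whose ${\rm Disc}/2i$ equals a given kernel. Its real part is obtained by multiplying the nonlogarithmic terms by $-\frac1\pi\ln(Q^2/M^2)$ and replacing $\ell_-$, $\ell_+$ and $\ell_0$ respectively by
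\be
S=\frac{1}{4\pi}\ln^2\frac{Q^2}{4E^2},\qquad
S'=\frac{1}{4\pi}\ln^2\frac{Q^2}{4E'^2},\qquad
C=\frac\pi2+\frac{\ln x}{2\pi}\ln\frac{Q^2}{M^2}.
\ee
This gives
\ba
\hat K_E&=&(\nu^2-\nu_0^2+E'^2)S'-(\nu^2-\nu_0^2+E^2)S-2\nu\nu_0\frac{1+2\tau}{1+\tau}\,C,\nn\\
\hat K_M&=&(\nu^2+\nu_0^2+E'^2)S'-(\nu^2+\nu_0^2+E^2)S-4\nu\nu_0C-\frac{2M\tau\nu}{\pi}\ln\frac{Q^2}{M^2},\nn\\
\hat K_A&=&-2M(1+\tau)\,\nu\left[S+S'-\frac2\pi\ln\frac{Q^2}{M^2}\right]-4\nu\nu_0C.
\label{eq:Khat}
\ea
What remains of $Q^2g^{el}$ after these terms are subtracted has no cut. It has no pole either, because the elastic helicity amplitudes grow no faster than $1/Q^2$ times logarithms.

\section{Results and Discussion}

Inserting these expressions in Eq.~(\ref{eq:A}), we obtain the main result:
\ba
A_{el}&=&-\frac{\alpha}{D}\left[b_EG_E\hat K_E+\tau G_M\big(b_M\hat K_M+b_A\hat K_A\big)\right]
+\frac{2\alpha}{\pi}\ln\rho\,\ln\frac{\lambda^2}{M^2}+{\cal R}_{el},\label{eq:Ael}\\
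A_{in}&=&\frac{Q^2}{2\pi D}\,\re\left[G_EH_E+\tau G_MH_M\right]\ln\frac{M^2}{Q^2}+Q^2\,{\cal R}_{in}.
\label{eq:Ain}
\ea
The remainders ${\cal R}_{el}$ and ${\cal R}_{in}$ contain only nonnegative integer powers of $Q^2$. We have displayed the standard infrared term \cite{MT}, which cancels $\lambda$ in Eq.~(\ref{eq:split}).

The remainder ${\cal R}_{el}$ is fixed by the measured FFs through the usual box integral \cite{BMT}. The absorptive parts in Eq.~(\ref{eq:H}) are fixed, through unitarity, by photoproduction amplitudes. For $Q^2<0.064$~GeV$^2$ one has $E_\pi-M\tau>\nu_0$, so they are needed only in the physical region.

\subsection{Odd powers and double logarithms}

Neither $A_{soft}$ nor $A_{in}$ contains an odd power of $Q$ or a double logarithm. The sum of all odd powers of $Q$ in the \emph{full} asymmetry comes from the term $\pi/2$ in $C$:
\ba
A^{odd}\Big|_{Q,\,Q^3,\dots}&=&\frac{\pi\alpha\sqrt{1-\varepsilon^2}}{2\sigma_{red}}
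\left[\frac{1+2\tau}{1+\tau}\,b_EG_E+2\tau(\mu-\tau\kappa^2)G_M\right]\nn\\
&=&\frac{\pi\alpha Q}{2\nu}\left[1+Q^2\left(\frac{1}{4\nu^2}+\frac{r_p^2}{6}+\frac{4+\mu^2}{8M^2}\right)+\dots\right],
\label{eq:oddp}
\ea
where $r_p$ is the charge radius. The sum of all double logarithms is
\be
A^{odd}\Big|_{\ln^2}=\frac{\alpha M\tau\nu}{\pi D}\Big\{b_EG_E+\big[\tau b_M+(1+\tau)b_A\big]G_M\Big\}\ln^2\frac{Q^2}{M^2}.
\label{eq:dl}
\ee
The FFs enter these formulas only through the one-photon amplitude. The corresponding parts of the TPE amplitude depend on the proton only through its charge, mass and magnetic moment.

\subsection{Small angles}

Put $l_\pm=\ln|1\pm\nu/\omega|$. At $t=0$, the real parts of $K_E$ and $K_M$ both reduce to
\be
k_0=\left[\nu^2+(\nu+\omega)^2\right]l_+-\left[\nu^2+(\nu-\omega)^2\right]l_--2\nu\omega.
\ee
To go one order further we use $\re\ell_\pm=l_\pm+\nu_0^2/2\omega^2+\dots$ and $\ell_0/\nu_0=1/\omega+\nu_0^2/3\omega^3+\dots$. At any beam energy we find
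\be
A_{in}=\frac{Q^2}{2\pi D}\left[(G_Eh_0+Q^2h_1)\ln\frac{M^2}{Q^2}+\nu^2\re R_E(\nu,0)\right]+O(Q^4),
\label{eq:small}
\ee
where
\ba
h_0&=&\frac{1}{4\pi^2}\int\limits_{E_\pi}^\infty\frac{d\omega}{\omega}\,k_0\,\sigma_T,\nn\\
h_1&=&\frac1\pi\int\limits_{E_\pi}^\infty d\omega\,\bigg\{k_0\left[\frac{\mu\im f_M}{4M^2}-\frac{\partial\im f_E}{\partial t}\right]_{t=0}
+\frac{\sigma_T}{16\pi\omega}\left(l_--l_+-\frac{2\nu}{3\omega}\right)\nn\\
&&\qquad\qquad-\frac{\mu\nu\,\sigma_{TT}}{8\pi M\omega}(l_++l_-)\bigg\}.
\label{eq:h1}
\ea
The constant $R_E(\nu,0)$ is given by the inclusive cross section, Eq.~(\ref{eq:RE}). The terms with $h_0$ and $R_E$ are those of Refs.~\cite{Brown,TV}. The sum rule for $h_1$ is new. Together with Eq.~(\ref{eq:Ael}), it fixes three further orders of the asymmetry: $Q^3$, $Q^4\ln^2Q^2$ and $Q^4\ln Q^2$. There is no term $Q^3\ln Q^2$.

\subsection{Large angles at low energy}

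For $E\ll m_\pi$, both $\nu$ and $Q$ are small at every angle. Analyticity and crossing give $R_E=\nu\,\partial_\nu R_E(0,0)+O(E^3)$, $R_M=O(E)$ and $R_A=R_A(0,0)+O(E^2)$. Only two constants therefore enter $\sigma_{red}A_{in}$ below order $E^5$. Both are forward quantities, and they are calculated in the Appendix. The result, uniformly in the scattering angle, is
\ba
\sigma_{red}A_{in}&=&\frac{2}{3\pi}\,\varepsilon G_E\,\nu Q^2(\alpha_E+\beta_M)\left[\ln\frac{\Lambda^2}{Q^2}+\frac56\right]
+\frac{\mu\Delta_{pol}}{3mM}\,G_MQ^2\sqrt{\tau(1+\tau)(1-\varepsilon^2)}\nn\\
&&+\frac{Q^2\,\Xi}{2\pi(\nu^2+\nu_0^2)}\ln\frac{\Lambda^2}{Q^2}+O(E^5).
\label{eq:low}
\ea
The coefficient $\Xi$ follows from Eqs.~(\ref{eq:pol}) and (\ref{eq:L}), with $c_2=4/3$, $c_3=5/6$ and $c_4=11/10$:
\be
\Xi=\nu(\nu^2-\nu_0^2)\left[\frac{11\nu^2+\nu_0^2}{30}\,a_\nu-\frac43Q^2a_t\right]
+\mu\tau\nu\left[\frac43\nu^2a_M+M\gamma_0\Big(\nu^2-\frac{\nu_0^2}{3}\Big)\right].
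\ee

Equation~(\ref{eq:low}) has no free parameter. The scale $\Lambda$ is determined by the unpolarized structure functions, Eq.~(\ref{eq:Lam}). The quantity $\Delta_{pol}$ is the polarizability correction to the hydrogen hyperfine splitting, relative to the Fermi energy. The ratio $\Delta_{pol}/m$ is finite as $m\to0$, and is a known integral over the spin structure functions and the Pauli FF \cite{CNG}.

In the backward direction $\varepsilon=0$, and Eq.~(\ref{eq:low}) becomes
\be
A_{in}(180^\circ)=\frac{2Q}{3m}\,\Delta_{pol}+O(E^3\ln E).
\label{eq:back}
\ee
With the value $\Delta_{pol}=1.88\pm0.64$~ppm of Ref.~\cite{CNG}, the leading term is $(2.5\pm0.8)\times10^{-4}$ at $Q=100$~MeV.

\subsection{Comparison with earlier results}

The general formulas reproduce the following known limits.
\begin{itemize}
\item For a static point charge, Eq.~(\ref{eq:oddp}) gives $\pi\alpha s/(1-s^2)$, where $s=\sin(\theta/2)$ and $\theta$ is the scattering angle. This is the part odd in $s$ of the Feshbach correction $\pi\alpha s/(1+s)$ \cite{MF}.
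\item At small $Q$, Eq.~(\ref{eq:Ael}) gives
$$
A_{el}=\frac{\pi\alpha Q}{2E}+\frac{\alpha Q^2}{\pi ME}\left[\ln^2\frac{Q}{2E}+\ln\frac{Q}{2E}+\ln\frac{\lambda^2}{Q^2}\right]+\dots,
$$
in agreement with Eqs.~(10) and (11) of Ref.~\cite{TV}.
\item The term $-i\pi$ in $\ell_-$ shows that the coefficient of $\ln Q^2$ in $Q^2\im g_E^{el}$ is $\frac\alpha2b_E(1+E^2/w_0)$. Through order $Q^2$, including the dependence on $\mu$, this agrees with the sum of Eqs.~(19) and (25) of Ref.~\cite{Gor}.
\item The function $k_0/2\nu^2$ is the kernel of the photoabsorption sum rule \cite{Brown,Gor}.\footnote{Equation~(34) of Ref.~\cite{Gor} assigns to the amplitude $\re\Phi$, that is, to half of the asymmetry, the coefficient that we find for the asymmetry itself. Our normalization agrees with the optical theorem, Eq.~(\ref{eq:opt}).}
\end{itemize}

The asymmetry of Ref.~\cite{KBBT} depends on $x$ through the same combination as Eq.~(\ref{eq:soft}). It is therefore a power series in $Q^2$ and contains none of the nonanalytic terms found here.

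The cancellation assumed in that work cannot be exact at any energy. To see this, put $y=\nu/\omega$ and write $k_0/\omega^2=y^2(l_+-l_-)+\varphi(y)$. Then $\varphi(0)=\varphi'(0)=0$ and $\varphi''=2(l_+-l_-)>0$, so that $k_0>0$ and $h_0>0$. Inelastic states thus always give a term $Q^2\ln Q^2$. By Eq.~(\ref{eq:Ael}), the FFs and $\kappa$ affect the nonanalytic terms only from order $Q^3$ on, and cannot cancel it.

\section{Conclusions}

Under the analyticity assumptions of Section II, the nonanalytic part of the charge asymmetry is given to all orders in $Q$ by Eqs.~(\ref{eq:Ael}) and (\ref{eq:Ain}). All inelastic states are included, and they enter this part only through real Compton scattering. The odd powers and the double logarithms, Eqs.~(\ref{eq:oddp}) and (\ref{eq:dl}), do not depend on them at all. Since Eq.~(\ref{eq:calK}) gives the three amplitudes separately, it applies also to polarization observables.

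What remains undetermined is a series in integer powers of $Q^2$. It starts at order $Q^4$ at small angles, and at order $E^5$ in $\sigma_{red}A_{in}$ at low energy. Its coefficients involve nonforward scattering of two virtual photons, and we have not calculated them.

The expansions require $Q$ to be small on the hadronic scale. They do not predict the asymmetry at the values $Q^2=1$--$9$~GeV$^2$ considered in Ref.~\cite{KBBT}, although they constrain any model meant to cover both regions. We have neglected the lepton mass, higher orders in $\alpha$ and $Z$ exchange. In particular, the results do not apply for $Q$ comparable to or below the lepton mass, as in low-energy muon scattering.

\section{Appendix}

\subsection{Elastic Compton amplitude}

For equal photon helicities, both polarization vectors can be chosen along $j$, with $\epsilon^\mu\epsilon'^{*\nu}=-j^\mu j^\nu/2Q^2$. The vertices are $\hat\epsilon(1-a\hat k)$ and $\hat\epsilon'^*(1+a\hat k')$, where $a=\kappa/2M$ and $\hat k=k_\mu\gamma^\mu$. Since $j^2=j\cdot k=j\cdot k'=0$, the numerator of either proton propagator, placed between two factors $\hat j$, gives $2(j\cdot P)\hat j$. Hence
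$$
T_\gamma^{el}=\frac{e^2\,j\cdot P}{2MQ^2}\,\bar U\left[\frac{(1-a\hat k')\hat j(1-a\hat k)}{E}-\frac{(1+a\hat k)\hat j(1+a\hat k')}{E'}\right]U.
$$
The Fierz identity gives $\hat k'\hat j\hat k=-\frac12Q^2\hat j(1+h\gamma_5)$ and $\hat k\hat j\hat k'=-\frac12Q^2\hat j(1-h\gamma_5)$. With $E-E'=Q^2/2M$ we obtain
$$
T_\gamma^{el}=-\frac{e^2\,j\cdot P}{4M^2EE'}\,\bar U\,\hat j\left[1-a(\hat k-\hat k')-\frac{\tau\kappa^2}{2}+\frac{h\kappa^2\nu}{2M}\gamma_5\right]U.
$$
The first two terms form the usual vertex with $F_1=1$ and $F_2=\kappa$. Since $EE'=\nu^2-\omega_B^2$, this is Eq.~(\ref{eq:born}).

\subsection{Jacobi polynomials}

Let $p=p_J^{+}$, so that $d^J_{11}=\frac12(1+z)p$ and $p(1)=1$. The raising relation and $\cot(\vartheta/2)\sin\vartheta=1+z$ give the first formula of Eq.~(\ref{eq:cJ}), with
$$
c_J=\frac14\int_{-1}^1dz\,(1+z)^2\frac{dp}{dz}=1-\frac12\int_{-1}^1dz\,(1+z)\,p.
$$
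Put $N=J-1$. The Rodrigues formula is
$$
(1+z)^2p=\frac{1}{2^NN!}\,\frac{d^N}{dz^N}\left[(z-1)^N(z+1)^{N+2}\right].
$$
After $N$ integrations by parts,
$$
\int_{-1}^1dz\,(1+z)\,p=2^{-N}\int_{-1}^1dz\,(z-1)^N(1+z)=\frac{4(-1)^{J-1}}{J(J+1)}.
$$
This proves Eq.~(\ref{eq:cJ}).

To prove the first of Eqs.~(\ref{eq:jac}), take any polynomial $q$ of degree less than $J-1$. The product $w_nw_{-n}$ has double zeros at $z=\pm1$, so two integrations by parts produce no boundary terms:
$$
\int_{-1}^1dz\,(w_np_J^n)''\,w_{-n}q=\int_{-1}^1dz\,w_np_J^n\,(w_{-n}q)''=0.
$$
The last step is the orthogonality of $p_J^n$ with weight $w_n$. Thus $(w_np_J^n)''$ is proportional to $p_J^{-n}$, and the leading coefficients give the factor $J(J+1)$. The second of Eqs.~(\ref{eq:jac}) is the reflection property of Jacobi polynomials.

\subsection{Forward constants}

Forward TPE amplitudes were related to inclusive cross sections, and to the hyperfine splitting, in Ref.~\cite{Tom}. Here the collinear logarithm is cut off by $Q$ and not by $m$.

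At small $\theta$, the spin-averaged amplitude is $4MEe^2g_E$. Its absorptive part is an integral over the energy loss $\omega$ and the direction $\vec\theta_1$ of the intermediate electron. Choose $\theta_0$ with $\theta\ll\theta_0\ll1$. For $\theta_1>\theta_0$ we may set $\theta=0$, which gives the inclusive cross section.

For $\theta_1<\theta_0$ the photons are almost real. The two electroproduction amplitudes are then proportional to circular components of $\vec\theta_1/\theta_1^2$ and $(\vec\theta_1-\vec\theta)/|\vec\theta_1-\vec\theta|^2$. The neglected terms give contributions that vanish with $\theta_0$. The azimuthal average is
$$
\int\frac{d\phi_1}{2\pi}\,\frac{\vec\theta_1\cdot(\vec\theta_1-\vec\theta)}{\theta_1^2\,|\vec\theta_1-\vec\theta|^2}=\frac{\Theta(\theta_1-\theta)}{\theta_1^2},
$$
where $\Theta$ is the step function. The only effect of $\theta$ is thus to remove the angles $\theta_1<\theta$. In terms of the photon virtuality $Q_1^2$, and up to terms vanishing with $Q$,
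\be
8\pi\alpha\im g_E^{in}=\sigma_>(E,Q)\equiv\int d\omega\int\limits_{Q_1^2>(1-\omega/E)Q^2}dQ_1^2\,\frac{d\sigma}{d\omega\,dQ_1^2}.
\label{eq:opt}
\ee
The inelastic cross section is expressed through the structure functions $W_{1,2}$:
$$
\frac{d\sigma}{d\omega\,dQ_1^2}=\frac{4\pi\alpha^2}{Q_1^4}\left[\Big(1-\frac\omega E-\frac{Q_1^2}{4E^2}\Big)W_2+\frac{Q_1^2}{2E^2}W_1\right].
$$
As $Q_1^2\to0$, both $W_1$ and $\omega^2W_2/Q_1^2$ tend to $\omega\sigma_T/4\pi^2\alpha$. Therefore
\be
\sigma_>=\frac{\alpha}{2\pi}\ln\frac{M^2}{Q^2}\int\limits_{E_\pi}^E\frac{d\omega}{\omega}\left[1+\Big(1-\frac\omega E\Big)^2\right]\sigma_T+\hat\sigma(E)+o(1),
\ee
which defines $\hat\sigma(E)$.

For $\nu>\omega$ one has $\im K_E=\pi[\nu^2+(\nu-\omega)^2]$ at $t=0$. The logarithm in $\sigma_>$ thus agrees with Eq.~(\ref{eq:gin}) in sign and magnitude, and this fixes the phase in Eq.~(\ref{eq:L}). The remainder gives $\im R_E=\hat\sigma/2\alpha$, and by assumption (c)
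\be
\re R_E(\nu,0)=\frac{\nu}{\pi\alpha}\,{\cal P}\!\int\limits_{E_\pi}^\infty\frac{dE\,\hat\sigma(E)}{E^2-\nu^2}.
\label{eq:RE}
\ee

At small $\nu$ and $Q$ these relations give $g_E^{in}\simeq(\nu/4\pi^2\alpha)\int dE\,\sigma_>/E^2$. We first take the simpler cut $Q_1^2>Q^2$. At fixed $\omega$ and $Q_1^2$, the variable $1/E$ runs from $0$ to $\xi=2/(\omega+\sqrt{\omega^2+Q_1^2})$. Integrating over it, we find
$$
\int\frac{dE}{E^2}\,\sigma_>\to\frac{4\pi\alpha}{3}\int\limits_{Q^2}^\infty\frac{dQ_1^2}{Q_1^2}B(Q_1^2),\qquad
B=\frac{\alpha}{2Q_1^2}\int d\omega\,\xi\left[(4-\omega\xi)W_2+Q_1^2\xi^2W_1\right].
$$
By Eq.~(\ref{eq:DR}), $B(0)=\int d\omega\,\sigma_T/2\pi^2\omega^2=\alpha_E+\beta_M$. The scale $\Lambda$ is defined by
\be
\int\limits_{Q^2}^\infty\frac{dQ_1^2}{Q_1^2}B(Q_1^2)=(\alpha_E+\beta_M)\ln\frac{\Lambda^2}{Q^2}+o(1),\qquad Q\to0.
\label{eq:Lam}
\ee
Restoring the cut of Eq.~(\ref{eq:opt}) adds to the logarithm the constant $-\frac34\int_0^1du\,(1+u^2)\ln u=\frac56$. Hence
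\be
g_E^{in}=\frac{\nu}{3\pi}(\alpha_E+\beta_M)\left[\ln\frac{\Lambda^2}{Q^2}+\frac56\right]+O(E^3\ln E).
\label{eq:gE0}
\ee

Finally, the inelastic tensor is $O(l^2)$, so its loop integral converges in the infrared at $k=k'=0$ and $m=0$. The constant $g_A^{in}(0,0)$ therefore also describes an electron at rest, to leading order in $m$. It gives the potential $e^2g_A^{in}\,\vec\sigma_e\cdot\vec\sigma_p\,\delta^3(\vec r)$. The Fermi interaction has the same form, with coefficient $e^2\mu/6mM$.

In Ref.~\cite{CNG}, $\Delta_{pol}$ is the relative two-photon correction that remains after the box graphs with Dirac and Pauli FFs are removed. This is the separation used in Section II, so
\be
g_A^{in}(0,0)=\frac{\mu\,\Delta_{pol}}{6mM}.
\label{eq:gA0}
\ee
Inserting Eqs.~(\ref{eq:gE0}) and (\ref{eq:gA0}) in Eq.~(\ref{eq:A}) gives the first line of Eq.~(\ref{eq:low}).

\end{document}
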